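\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Note}{Note}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Jk}{\mathsf{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{The Mukhi--Panda--Sen Conjecture on Contour Integrals for Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1989, Mukhi, Panda and Sen conjectured that the characters of several infinite families of rational conformal field theories are Dotsenko--Fateev integrals in the modular function $\lambda$. We prove this for the $SU(2)$ WZW models and the Virasoro minimal models of types $A$ and $D$, and for $SU(M)$ at level one. The proof inserts a characteristic polynomial into the integral to obtain the heat equation, interpolates in the number of integration variables, and ends with the valence formula. The result can also be read as an evaluation of Selberg type integrals of arbitrary dimension by theta series.
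\end{abstract}

\section{Introduction}
\subsection{}
The characters of a rational conformal field theory span a representation of $SL_2(\Z)$, and so they solve a modular linear differential equation. Mathur, Mukhi and Sen \cite{MMS} made this the basis of a classification program. The simplest theories in it are those whose characters have a Wronskian without zeros in the upper half plane. With two characters, the equation becomes hypergeometric in the Legendre modular function $\lambda$, and the characters are Euler integrals.

Mukhi, Panda and Sen \cite{MPS} proposed an extension to any number of characters. Their candidates are the multiple integrals of Dotsenko and Fateev \cite{DF}, with equal exponents at $0$, $\lambda$ and $1$. For example, the conjecture says that the character of $\widehat{\mathfrak{sl}}_2$ of level $k$ and highest weight $A$ is proportional to
$$
\bigl(\lambda(1-\lambda)\bigr)^{-\frac{k}{4(k+2)}}\int\limits_{[0,\lambda]^A\times[1,\infty]^{k-A}}\prod_{i=1}^k\bigl|y_i(y_i-1)(y_i-\lambda)\bigr|^{-\frac{2k+1}{4(k+2)}}\prod_{i<j}|y_i-y_j|^{\frac1{k+2}}\,dy,
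$$
where the integral is defined by analytic continuation in the exponents. The proposal covers the $SU(2)$ WZW models, the minimal models of types $A$ and $D$, and $SU(M)$ at level one. General minimal models require two kinds of integration variables, or screening charges.

The parameters are found by matching leading exponents. For a small number of characters the exponents determine the differential equation, but in general they do not. Mukhi, Poddar and Singh \cite{MPoS} treated two, three and four characters, gave an algorithm for the modular $S$-matrix of the integrals, and tested the conjecture on an example with eight characters. More recently, Chandra, Mukhi and Singh \cite{CMS} related the integrals with one screening charge, and their modular differential equations, to partition functions of four dimensional gauge theories. To our knowledge, the conjecture has remained open for the infinite families.

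Our main result, Theorem \ref{main}, proves it for these families. Each integral is identified with a single character, even when several conformal weights differ by integers. The argument has three steps.

First, suppose that there is one screening charge. Inserting $\prod_i(x-y_i)$ into the integral gives a solution of a second order equation in $x$; see \cite{Kaneko}, \cite{FR}. As in \cite{FLNO}, the substitution $x=\wp(u)$ turns this into a heat equation with an elliptic potential. After an Euler transformation, the potential vanishes at the parameters that we need, and theta functions give all solutions.

Second, the coefficients of the integrals are rational functions of the numbers of integration variables, a fact used in \cite{IO} and \cite{MMSh}. We locate their poles with Kadell's formula \cite{Kadell}. This lets us transfer information from prime levels to all levels, and from one screening charge to two.

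Third, the transfer identifies only an initial segment of each series. We show that the segment is long enough for the valence formula to give the rest.

Section 2 defines the integrals and derives their series expansion and differential equation. Section 3 lists the characters and states the theorem. Section 4 treats one screening charge, and Section 5 treats the minimal models.

\section{Dotsenko--Fateev integrals}
\subsection{Modular notation}
Let $\tau\in\HH$ and $q=e^{2\pi i\tau}$. Put
$$
\varphi(q)=\prod_{j\geq1}(1-q^j),\qquad \eta=q^{1/24}\varphi(q),\qquad \lambda=16q^{1/2}-128q+\ldots
$$
Let $\wp(u)$ be the Weierstrass function of $\Z+\Z\tau$. Then $\wp'^2=4f(\wp)$, where
$$
f(x)=(x-e_1)(x-e_2)(x-e_3)=x^3-\tfrac14g_2x-\tfrac14g_3 .
$$
The Serre derivative in weight $k$ is $\mathsf D=q\,d/dq-kE_2/12$. We write $\mathsf D^j$ for its iterates, with the weight raised by $2$ at each step. The following bound is standard; see \cite{Mason}.

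\begin{Lemma}\label{valence}
Let $F_1,\ldots,F_e$ be linearly independent holomorphic functions on $\HH$ whose span is stable under $SL_2(\Z)$ acting in even weight $k$. If $F_i\in q^{\sigma_i}\C[[q]]$ with $\sigma_i$ real, then
$$
\sigma_1+\ldots+\sigma_e\leq \frac{e(k+e-1)}{12}.
$$
\end{Lemma}
\begin{proof}
The Wronskian $W=\det(\mathsf D^{j-1}F_i)$ is nonzero and holomorphic on $\HH$. It is modular of weight $e(k+e-1)$ up to a character, and its order at the cusp is at least $\sum\sigma_i$. Apply the valence formula to $W^{12}$.
\end{proof}

\subsection{The integrals}
Fix integers $n,n'\geq0$ and put $N=(n+1)(n'+1)$. Let $a\in\C$ and $\rho\in\C^\times$. The word \emph{generic} will mean outside a countable union of proper analytic subsets.

Take $n$ variables $y_i$ of charge $c_i=1$ and $n'$ variables $y_i$ of charge $c_i=-1/\rho$. Both charges satisfy
\begin{equation}\label{charge}
1-\rho c_i^2=(1-\rho)c_i .
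\end{equation}
The Dotsenko--Fateev integrand is
$$
\Phi=\prod_if(y_i)^{ac_i}\prod_{i<j}(y_i-y_j)^{2\rho c_ic_j}.
$$
By a \emph{cycle} we mean a compact cycle in the complement of the singular hyperplanes, with coefficients in the local system of the integrand. The integral of $\Phi$ over a cycle is a translation invariant function of $e_1,e_2,e_3$, homogeneous of degree
\begin{equation}\label{hdef}
h=\frac{\Xi\,(\Xi+3a+1-\rho)}{\rho},\qquad\text{where } \Xi=\rho n-n'.
\end{equation}
Let $V$ be the space of functions $\eta^{-4h}\int\Phi\,dy$ on $\HH$ obtained from all cycles. A modular transformation permutes the $e_k$ and multiplies them by $(c\tau+d)^2$, so $V$ is stable under $SL_2(\Z)$ in weight $0$.

The product $\prod_{k<l}(e_k-e_l)$ is a constant multiple of $\eta^{12}$. Hence an affine change of variables puts the elements of $V$ in the form used in \cite{MPS}:
\begin{equation}\label{DF}
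\bigl(\lambda(1-\lambda)\bigr)^{-h/3}\int\prod_i\bigl(y_i(y_i-1)(y_i-\lambda)\bigr)^{ac_i}\prod_{i<j}(y_i-y_j)^{2\rho c_ic_j}\,dy .
\end{equation}

\subsection{Selberg averages}
Let $\Lambda=\C[p_1,p_2,\ldots]$ with $\deg p_k=k$. We insert elements of $\Lambda$ into integrals by setting $p_k=\sum_ic_iy_i^k$. Let $\Jk_\kappa$ be the monic Jack symmetric function with parameter $\alpha=1/\rho$, and put
$$
(u)_\kappa=\prod_{(i,j)\in\kappa}\bigl(u+j-1-\rho(i-1)\bigr),\qquad
\mathsf c_\kappa=\prod_{\square\in\kappa}\bigl(\mathrm{arm}(\square)+\rho\,\mathrm{leg}(\square)+\rho\bigr).
$$
Define a linear functional on $\Lambda$, with values in $\C(u,v,w,\rho)$, by
\begin{equation}\label{Edef}
\E_{u,v,w}(\Jk_\kappa)=\frac{(u)_\kappa(v)_\kappa}{\mathsf c_\kappa\,(w)_\kappa}.
\end{equation}

For $A$ variables of charge $1$ and $B$ variables of charge $-1/\rho$, consider the form
$$
\omega=\prod_iy_i^{bc_i}(1-y_i)^{ac_i}\prod_{i<j}(y_i-y_j)^{2\rho c_ic_j}\,dy
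$$
and set
\begin{equation}\label{uvw}
u=\rho A-B,\qquad v=b+1-\rho+u,\qquad w=a+b+2-2\rho+2u .
\end{equation}
When $B=0$, Kadell's theorem \cite{Kadell} says that $\E_{u,v,w}$ is the average with respect to the Selberg density $|\omega|$ on $[0,1]^A$.

\begin{Lemma}\label{selberg}
Let $R\in\Lambda$ have degree at most $l$.
\begin{enumerate}
\item With the notation (\ref{uvw}) and for generic $(w,\rho)$, we have $\int R\,\omega=\E_{u,v,w}(R)\int\omega$ on every cycle.
\item Apart from a power of $\rho$, the denominator of $\E_{u,v,w}(R)$ is a product of factors $w+j-1-\rho(i-1)$ with $i,j\geq1$ and $ij\leq l$.
\item After the substitution $u=\rho A-B$, only factors with $i\leq A$ or $j\leq B$ remain.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $p_0=u/\rho$ and
$$
\ell_k=\sum_{j\geq1}jp_{j+k}\frac{\partial}{\partial p_j}+\rho\sum_{j=0}^kp_jp_{k-j}+(1-\rho)(k+1)p_k .
$$
Integrate by parts along $\sum_i(y_i^{k+1}-y_i^k)\partial_{y_i}$ and use (\ref{charge}). For $k\geq1$ and $S\in\Lambda$, this gives
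$$
\int\Bigl[\bigl(\ell_k-\ell_{k-1}+(a+b)p_k-bp_{k-1}\bigr)S\Bigr]\,\omega=0 .
$$
The part of top degree in the bracket is $w\,p_kS$ plus terms that depend on no parameter except $\rho$.

Write each monomial of positive degree as $p_kS$ in one chosen way. In each degree we obtain a square linear system whose determinant is a monic polynomial in $w$ over $\C[\rho]$. These systems determine a functional $\E'$ with $\E'(1)=1$. Its values are rational in $(u,v,w,\rho)$, and $\int R\,\omega=\E'(R)\int\omega$ for generic $(w,\rho)$. The same relations hold for convergent Selberg integrals. By Kadell's theorem, $\E'=\E$ on a Zariski dense set of parameters, hence identically. This proves the first claim.

It also shows that, up to a power of $\rho$, the denominator divides a monic polynomial in $w$ over $\C[\rho]$. This remains true after $u$ is specialized. So the factors of $\mathsf c_\kappa$ in (\ref{Edef}), and the poles in $\rho$ of the Jack expansion of $R$, cancel away from $\rho=0$. Only the factors of $(w)_\kappa$ with $|\kappa|\leq l$ can remain, which proves the second claim. The third follows because $(\rho A-B)_\kappa=0$ whenever $\kappa$ contains the box $(A+1,B+1)$.
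\end{proof}

We also use the evaluation of Dotsenko and Fateev \cite{DF}; see also \cite{FW}. Integrate $\omega$ over a product of disjoint arcs from $0$ to $1$, regularized at the endpoints to a cycle as in \cite{AK}. The result is a product of gamma and sine factors and their inverses. Each factor depends on $\rho$ and on at most one of $a$, $b$, $a+b$. We need only the following consequence. If $b=a$, or if $b+3a$ is a given function of $\rho$, then for generic $(a,\rho)$ there is a cycle with $\int\omega\neq0$.

\subsection{Series expansions}
Let $0\leq A\leq n$ and $0\leq B\leq n'$, and put $\bar A=n-A$, $\bar B=n'-B$. In (\ref{DF}), place $A$ variables of the first kind and $B$ of the second kind between $0$ and $\lambda$. Place the others between $1$ and $\infty$. Set
\begin{equation}\label{counts}
\xi=\rho A-B,\qquad\bar\xi=\rho\bar A-\bar B,
\end{equation}
so that $\Xi=\xi+\bar\xi$.

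Substitute $y=\lambda y'$ in the first group and $y=1/y''$ in the second. By (\ref{charge}), the integrand becomes $\lambda^{\xi(\xi+2a+1-\rho)/\rho}$ times two forms of type $\omega$, with $b=a$ and $b=2\rho-2-3a-2\Xi$, times
$$
\prod_i(1-\lambda y_i')^{ac_i}\prod_j(1-\lambda y_j'')^{ac_j}\prod_{i,j}(1-\lambda y_i'y_j'')^{2\rho c_ic_j}.
$$
For small $\lambda$ we may expand this product uniformly on the cycle and apply Lemma \ref{selberg}. Put
$$
\gamma=2a+1-\rho+2\xi,\qquad \sigma=\frac{\xi(\xi+2a+1-\rho)}{2\rho}-\frac h6,
$$
$$
\E=\E_{\xi,\;a+1-\rho+\xi,\;1-\rho+\gamma},\qquad
\bar\E=\E_{\bar\xi,\;\rho-1-3a-2\xi-\bar\xi,\;1-\rho-\gamma},
$$
$$
H=(\E\otimes\bar\E)\exp\Bigl(-\sum_{k\geq1}\frac{\lambda^k}{k}\bigl(a\,p_k\otimes1+a\,1\otimes p_k+2\rho\,p_k\otimes p_k\bigr)\Bigr).
$$
For generic $(a,\rho)$, the integral (\ref{DF}) is a nonzero constant times
\begin{equation}\label{series}
(\lambda/16)^{2\sigma}(1-\lambda)^{-h/3}H=q^\sigma\sum_{l\geq0}C_l\,q^{l/2},\qquad C_0=1 .
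\end{equation}
Formula (\ref{series}) makes sense for independent variables $a,\rho,\xi,\bar\xi$, with $h$ defined by (\ref{hdef}) and $\Xi=\xi+\bar\xi$. It defines rational functions $C_l(a,\rho,\xi,\bar\xi)$.

\begin{Definition}
The \emph{normalized contour integral} $J_{A,B}$ is the series (\ref{series}) after the substitution (\ref{counts}). Its coefficients are rational functions of $(a,\rho)$. We denote its exponent by $\sigma_{A,B}$.
\end{Definition}

Thus $J_{A,B}$ is the integral (\ref{DF}), divided by its leading coefficient and continued analytically in the exponents.

\begin{Proposition}\label{poles}
The functions $C_l$ have the following properties.
\begin{enumerate}
\item Away from $\rho=0$, the poles of $C_l$ lie on the zeros of the \emph{inner factors} $j-\rho i+\gamma$ and the \emph{outer factors} $j-\rho i-\gamma$, where $i,j\geq1$ and $ij\leq l$.
\item After the substitution $\xi=\rho A-B$, the inner factors with $i>A$ and $j>B$ can be omitted. After the substitution $\bar\xi=\rho\bar A-\bar B$, the outer factors with $i>\bar A$ and $j>\bar B$ can be omitted.
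\item For fixed $a,\rho,\xi$, the function $C_l$ is invariant under $\Xi\mapsto\rho-1-3a-\Xi$.
\end{enumerate}
\end{Proposition}
\begin{proof}
The first two claims follow from Lemma \ref{selberg}. The map in the third claim preserves $h$, $\sigma$ and $\E$. It exchanges the first two subscripts of $\bar\E$, and (\ref{Edef}) is symmetric in $u$ and $v$.
\end{proof}

\subsection{The modular differential equation}
The next statement is the starting point of \cite{MPS}. We include a proof.

\begin{Proposition}\label{mlde}
The series $J_{A,B}$ lie in $q^{\sigma_{A,B}}\C[[q]]$, and
\begin{equation}\label{expsum}
\sum_{A,B}\sigma_{A,B}=\frac{N(N-1)}{12}.
\end{equation}
They are annihilated by an operator
$$
\DD(a,\rho)=\mathsf D^N+\sum_{j=2}^N\phi_j\,\mathsf D^{N-j},
$$
where $\phi_j$ is a holomorphic modular form of weight $2j$ depending rationally on $(a,\rho)$. This operator is regular at each point with $\rho\neq0$ where the $J_{A,B}$ are regular and their exponents are distinct.
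\end{Proposition}
\begin{proof}
Over all pairs $(A,B)$, the mean of $\xi$ is $\Xi/2$ and its variance is $\bigl(\rho^2n(n+2)+n'(n'+2)\bigr)/12$. Substituting these in the definition of $\sigma$ gives (\ref{expsum}).

Let $(a,\rho)$ be generic. We claim that $\dim V\leq N$. Fix $\tau$, and attach to a cycle the functional $R\mapsto\int R\,\Phi\,dy$ on $\Lambda$. Differentiation in $e_k$ inserts $-a\sum_ic_i/(y_i-e_k)$. Integration by parts along $\sum_i\frac{f(y_i)}{y_i-e_k}\partial_{y_i}$ replaces any multiple of this insertion by an element of $\Lambda$. So the functional determines all derivatives of the integral at $\tau$.

For $k\geq0$, integration by parts along $\sum_iy_i^kf(y_i)\partial_{y_i}$ shows that the functional kills an element whose part of top degree is $3a\,p_{k+2}S$ plus terms independent of $a$. It also kills the multiples of $\Jk_\kappa$, where $\kappa$ has $n+1$ rows of length $n'+1$. Indeed, this Jack function vanishes under $p_k=\sum c_iy_i^k$ by \cite{SV}. It has degree $N$, and the coefficient of $p_1^N$ in it is $\rho^N/\mathsf c_\kappa\neq0$. Since $a$ is generic, induction on the degree shows that the functional is determined by its values on $1,p_1,\ldots,p_1^{N-1}$. The claim follows.

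The $N$ exponents are distinct modulo $\frac12\Z$. Hence the $J_{A,B}$ form a basis of $V$, and stability under $\tau\mapsto\tau+1$ forces the odd coefficients in (\ref{series}) to vanish. Their Wronskian has weight $N(N-1)$ and, by (\ref{expsum}), order $N(N-1)/12$ at the cusp. By the valence formula it has no zeros in $\HH$. Cramer's rule now gives $\DD$ with holomorphic modular coefficients.

Cramer's rule also expresses each Fourier coefficient of $\phi_j$ as a polynomial in the exponents and coefficients of the $J_{A,B}$, divided by a power of the Vandermonde determinant of the exponents. This proves rationality and regularity.
\end{proof}

\section{Characters and contour integrals}
We normalize every character to have leading coefficient $1$. For the formulas below and their modular properties, see \cite{DMS}. In each family, $(a,\rho)$ is chosen so that $\sigma_{A,B}$ is the leading exponent of $\chi_{A,B}$, with the vacuum at $A=B=0$.

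\subsection{WZW models}
Here $n'=0$, and we omit the index $B$. The three families are
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c}
 & M & \rho & a & m\\ \hline
SU(2)\text{ at level }n,\text{ type }A & 2n+4 & 1/M & (3\rho-1)/2 & 2A+2\\
SU(2)\text{ at level }4n,\text{ type }D & 2n+1 & 1/M & \rho-1/2 & 2A+1\\
SU(M)\text{ at level }1 & 2n\text{ or }2n+1 & -1/M & \rho/2 &
\end{array}
$$
with $n\geq1$. In the first two rows,
\begin{equation}\label{su2}
\chi_A\ \propto\ \eta^{-3}\sum_{l\in\Z}(-1)^{Ml}(m+2Ml)\,q^{(m+2Ml)^2/8M},\qquad\sigma_A=\frac{m^2}{8M}-\frac18 .
\end{equation}
In type $D$, this is the sum of the characters of highest weights $2A$ and $4n-2A$. In the third row,
\begin{equation}\label{sum}
\chi_A\ \propto\ \widetilde\chi_A:=\eta^{1-M}\sum_{\substack{l\in\Z^M\\ l_1+\ldots+l_M=A}}q^{(l_1^2+\ldots+l_M^2)/2-A^2/2M},
\end{equation}
and $\sigma_A=A(M-A)/2M-(M-1)/24$.

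\subsection{Minimal models}
Let $P$ and $Q$ be coprime positive integers with $P$ odd and $Q\geq3$. Set
$$
\rho=P/Q,\qquad a=\tfrac32\rho-1 .
$$
There are two families:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c}
 & \text{model} & n & n' & \Xi\\ \hline
\text{type }A:\ Q\text{ even},\ P\geq3 & (Q/2,P) & Q/2-2 & (P-3)/2 & 3/2-2\rho\\
\text{type }D:\ Q\text{ odd} & (Q,2P) & (Q-3)/2 & (P-1)/2 & (1-3\rho)/2
\end{array}
$$
Put
$$
r=A+1,\qquad s=2B+1,\qquad m_\pm=2Pr\pm Qs,\qquad [m]=\frac{m^2}{8PQ}.
$$
Thus $1\leq r<Q/2$ and $1\leq s\leq P$, and $s=P$ occurs only in type $D$. The characters are
\begin{equation}\label{vir}
\chi_{A,B}\ \propto\ \eta^{-1}\sum_{l\in\Z}(-1)^{Ql}\bigl(q^{[m_-+2PQl]}-q^{[m_++2PQl]}\bigr),
\end{equation}
and $\sigma_{A,B}=[m_-]-1/24$.

In type $A$, these are all the irreducible Virasoro characters of the model, with Kac labels $(r,s)$. Every minimal model, unitary or not, occurs in this way. In type $D$, they are the sums of the characters with labels $(r,s)$ and $(r,2P-s)$. For $P=1$ the second row gives the models $(Q,2)$ again, with different integrals.

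\subsection{Main theorem, equality of integrals and characters}

\begin{Theorem}\label{main}
In each of the five families above, and for all $0\leq A\leq n$ and $0\leq B\leq n'$, the normalized contour integral $J_{A,B}$ is regular at the given point $(a,\rho)$, and
$$
J_{A,B}=\chi_{A,B}.
$$
\end{Theorem}

\begin{Note}
The modular invariants of type $D$ that are not block diagonal are built from the characters of type $A$. Among the exceptional $SU(2)$ models, $E_7$ is built from the type $D$ characters at level $16$. The models $E_6$ and $E_8$ have three and two characters, and belong to the range already understood in \cite{MPS} and \cite{MPoS}.
\end{Note}

We check regularity now. The equality is proved in Sections \ref{wzwproof} and \ref{minproof}.

\begin{Lemma}\label{regular}
At each point in Theorem \ref{main}, the series $J_{A,B}$ and the operator $\DD$ are regular, and the $J_{A,B}$ form a basis of $\ker\DD$.
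\end{Lemma}
\begin{proof}
We list the pairs $(i,j)$ for which a factor in Proposition \ref{poles} vanishes.

For $SU(M)$ we have $\rho<0$ and $\gamma=1-2A/M\in[0,1]$, so there are none.

For $SU(2)$ we have $\gamma=m/M$. An inner factor vanishes if $i=Mj+m$, and then $i>A$. An outer factor vanishes if $i=Mj-m\geq1$, and then $i>\bar A$.

For minimal models, $\gamma=2\rho r-s$. The vanishing factors are
\begin{equation}\label{zeros}
\begin{aligned}
&\text{inner:}&&(i,j)=(2r,s)+t(Q,P),&&t\geq0,\\
&\text{outer:}&&(i,j)=t(Q,P)-(2r,s),&&t\geq1\quad(t\geq2\text{ if }s=P).
\end{aligned}
\end{equation}
The inner pairs satisfy $i>A$ and $j>B$. Since $\bar A<(Q-2r)/2$ and $\bar B\leq(P-s)/2$, the outer pairs satisfy $i>\bar A$ and $j>\bar B$.

So all vanishing factors can be omitted, and the $J_{A,B}$ are regular. The exponents are clearly distinct in the WZW cases. For minimal models, $|m_-|$ determines $\pm s$ modulo $P$, hence $s$, and then it determines $r$. Proposition \ref{mlde} completes the proof.
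\end{proof}

\section{One screening charge}
Throughout this section $n'=0$, so that $h=n(3a+1)+\rho n(n-1)$.

\subsection{Insertion of the characteristic polynomial}
For $m\equiv M\pmod 2$, define
$$
\Theta_{m,M}(u)=\sum_{l\in\Z}(-1)^{Ml}e^{\pi i(m+2Ml)u}\,q^{(m+2Ml)^2/8M}.
$$
Put $\vartheta=\Theta_{1,1}$, $\zeta=\vartheta'/\vartheta$, $G=\pi^2E_2/3$ and $\partial=4\pi i\,\partial/\partial\tau$. Then $\Theta_{m,M}''=M\partial\Theta_{m,M}$ and $\vartheta'(0)=2\pi i\eta^3$. We use the classical formulas
\begin{equation}\label{classical}
\zeta'=-\wp-G,\qquad\partial\log\eta=-G,\qquad\partial\wp=2\zeta\wp'+4\bigl(\wp^2-\tfrac16g_2\bigr)-4G\wp .
\end{equation}
Consider the equation
\begin{equation}\label{system}
\tfrac14\partial\Psi+G\,(n-x\partial_x)\Psi=\LL\Psi
\end{equation}
for a polynomial $\Psi(x;\tau)$ of degree at most $n$ in $x$, where
$$
\LL=\LL_{a,\rho}=\rho f\partial_x^2+\bigl((a+1)f'-x^2+\tfrac16g_2\bigr)\partial_x-(h+n)x .
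$$
On monomials,
\begin{multline}\label{monomials}
\LL x^k=(k-n)\bigl(\rho(k+n-1)+3a+2\bigr)x^{k+1}\\
-\tfrac14g_2\,k\bigl(\rho(k-1)+a+\tfrac13\bigr)x^{k-1}-\tfrac14g_3\,\rho k(k-1)x^{k-2}.
\end{multline}
Call $(a,\rho)\in\C^2$ \emph{nondegenerate} if $\rho(k+n-1)+3a+2\neq0$ for $0\leq k<n$.

\begin{Proposition}\label{insertion}
At a nondegenerate point, $\DD$ is regular, and taking the coefficient of $x^n$ is an isomorphism from the solutions of (\ref{system}) onto $\ker\DD$.
\end{Proposition}
\begin{proof}
Let $F=\int\prod_i(x-y_i)\,\Phi\,dy$, regarded as a function of $x,e_1,e_2,e_3$. Integration by parts along $\sum_i(x-y_i)^{-1}\partial_{y_i}$ gives
$$
\rho\,\partial_x^2F+\sum_{k=1}^3\frac{a\,\partial_xF-\partial_{e_k}F}{x-e_k}=0 .
$$
Multiply by $f$ and use $f/(x-e_k)=x^2+e_kx+e_k^2-g_2/4$, together with
$$
\sum_k\partial_{e_k}F=-\partial_xF,\qquad\sum_ke_k\partial_{e_k}F=(h+n-x\partial_x)F .
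$$
The result is $\sum_k(e_k^2-g_2/6)\partial_{e_k}F=\LL F$. By (\ref{classical}), $\frac14\partial e_k=e_k^2-g_2/6-Ge_k$. Hence $\Psi=\eta^{-4h}F$ solves (\ref{system}). Its coefficient of $x^n$ is an arbitrary element of $V$.

On the coefficient of $x^{n-j}$, the left side of (\ref{system}) acts as $-2\pi^2\mathsf D$ in weight $2j$. At a nondegenerate point, (\ref{monomials}) lets us solve successively for all coefficients in terms of the leading one. The last equation is then a monic equation of order $n+1$ for the leading coefficient, regular in $(a,\rho)$. For generic parameters it holds on $V$, so its operator is $\DD$.
\end{proof}

\subsection{Two symmetries}

\begin{Lemma}\label{euler}
Let $a^*=-1-a-\rho(n-1)$. Then $\DD(a,\rho)=\DD(a^*,\rho)$.
\end{Lemma}
\begin{proof}
Let ${}_2F_1$ be the hypergeometric series in Jack polynomials, evaluated at $n$ variables all equal to $\lambda$. By the Jack binomial theorem (see \cite{Kaneko}), the series $H$ for $J_n(a,\rho)$ and $J_0(a^*,\rho)$ are, respectively,
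$$
{}_2F_1(-a,-a^*;-2a^*)\qquad\text{and}\qquad{}_2F_1(a-2a^*,-a^*;-2a^*).
$$
Euler's transformation \cite{Yan} states that
$$
{}_2F_1(x,y;z)=(1-\lambda)^{n(z-x-y)}\,{}_2F_1(z-x,z-y;z).
$$
Since $h(a)-h(a^*)=3n(a-a^*)$ and $\sigma_n(a)=\sigma_0(a^*)$, we obtain $J_n(a,\rho)=J_0(a^*,\rho)$.

It remains to see that the modular translates of $J_n$ span $\ker\DD$ for an open set of parameters. Near the nondegenerate point $(a,\rho)=(-1/2,0)$, the function $J_n$ is given by a convergent integral over $[0,\lambda]^n$, and it solves $\DD$. So it depends continuously on the parameters on all of $\HH$. At that point the integral is the $n$th power of an elliptic period, and $J_n=\eta^{2n}$. The translates $(c\tau+d)^n\eta^{2n}$ span a space of dimension $n+1$, and linear independence is an open condition.
\end{proof}

Define a pairing on polynomials of degree at most $n$ by
$$
\langle x^k,x^{k'}\rangle=(-1)^kk!\,k'!\,\delta_{k+k',n}.
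$$

\begin{Lemma}\label{pairing}
Let $(a^\vee,\rho^\vee)=(a+\rho(n-1),-\rho)$. This point is nondegenerate if $(a,\rho)$ is. If $\Psi$ and $\Psi^\vee$ solve (\ref{system}) at $(a,\rho)$ and $(a^\vee,\rho^\vee)$, then $\langle\Psi,\Psi^\vee\rangle$ is a constant multiple of $\eta^{4n}$.
\end{Lemma}
\begin{proof}
The numbers $\rho(k+n-1)+3a+2$ at the two points agree under $k\mapsto n-1-k$. Using (\ref{monomials}) for $k+k'=n-1$, $n+1$ and $n+2$, we find
$$
\langle\LL_{a,\rho}x^k,x^{k'}\rangle+\langle x^k,\LL_{a^\vee,\rho^\vee}x^{k'}\rangle=0 .
$$
Therefore $(\frac14\partial+nG)\langle\Psi,\Psi^\vee\rangle=0$, and (\ref{classical}) gives the claim.
\end{proof}

\subsection{Solutions by theta functions}

\begin{Proposition}\label{theta}
Let $\epsilon,g\in\{0,1\}$, $e=2n+3\epsilon$ and $M=e+g\geq1$. The point
$$
\rho=1/M,\qquad a=\rho(\epsilon+\tfrac12)-1
$$
is nondegenerate. For $m\equiv M\pmod2$, the formula
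\begin{equation}\label{thetapsi}
\Theta_{m,M}(u)+(-1)^g\Theta_{m,M}(-u)=\eta^{1-M-2e}\,\vartheta^M(\wp')^{\epsilon}\,\Psi_m(\wp)
\end{equation}
defines a solution $\Psi_m$ of (\ref{system}). In particular, $\eta^{-2g-1}\Theta_{m,M}^{(g)}(0)\in\ker\DD$.
\end{Proposition}
\begin{proof}
We have $\rho(k+n-1)+3a+2=\rho(k-n-g+\frac12)\neq0$, which gives nondegeneracy.

The left side of (\ref{thetapsi}), divided by $\vartheta^M$, is an elliptic function of parity $(-1)^\epsilon$. Its only pole is at $0$ and has order at most $e$. Hence $\Psi_m$ is a polynomial of degree at most $n$.

For any such polynomial $\Psi$, put $\psi=(\wp')^\epsilon\Psi(\wp)$. We use (\ref{classical}) and the identities
$$
\wp''=2f'(\wp),\qquad\wp'''=12\wp\wp',\qquad\partial\wp'=2\zeta\wp''+6(\wp-G)\wp' .
$$
They show that (\ref{system}) is equivalent to
$$
\partial\psi=\rho\psi''+2\zeta\psi'-e\bigl(\rho(e+1)-2\bigr)\wp\,\psi-2eG\psi .
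$$
Now put $\Theta=\eta^{1-M-2e}\vartheta^M\psi$. Since $\partial\log\vartheta=\zeta'+\zeta^2$, the last equation is equivalent to
$$
\Theta''-M\partial\Theta=(M-e)(M-e-1)\,\wp\,\Theta .
$$
The right side vanishes because $M-e=g$. So $\Psi_m$ solves (\ref{system}). Comparing coefficients of $u^g$ in (\ref{thetapsi}) shows that its coefficient of $x^n$ is a nonzero constant times $\eta^{-2g-1}\Theta_{m,M}^{(g)}(0)$.
\end{proof}

\subsection{Proof of Theorem \ref{main} for WZW models}\label{wzwproof}

\begin{Lemma}\label{span}
In each WZW family, the characters span $\ker\DD$.
\end{Lemma}
\begin{proof}
Both spaces have dimension $n+1$, so one inclusion suffices. For $SU(2)$ of type $A$ or $D$, the point $(a^*,\rho)$ is that of Proposition \ref{theta} with $(\epsilon,g)=(1,1)$ or $(0,1)$, respectively. By Lemma \ref{euler}, the functions (\ref{su2}) lie in $\ker\DD$.

For $SU(M)$, apply Proposition \ref{theta} with $\epsilon=0$ and $g=M-2n$. Grouping the terms of $\vartheta^M$ by the sum of the $M$ summation indices gives
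$$
\vartheta^M=\eta^{M-1}\sum_{A=0}^{M-1}(-1)^A\,\widetilde\chi_A\,\Theta_{M+2A,M}.
$$
Symmetrize in $u$ and use (\ref{thetapsi}). We obtain the polynomial identity
$$
2\eta^{4n}=\sum_{A=0}^{M-1}(-1)^A\,\widetilde\chi_A\,\Psi_{M+2A}(x).
$$
Pair it with any solution $\Psi^\vee$ at the dual point of Lemma \ref{pairing}. It follows that the coefficient of $x^n$ in $\Psi^\vee$ is a constant linear combination of the functions $\widetilde\chi_A=\widetilde\chi_{M-A}$. By Proposition \ref{insertion}, the kernel of $\DD$ at the dual point lies in the span of the characters. The map $a\mapsto a^*$ takes the dual point to $(-1/2M,-1/M)$, which is the point in the theorem.
\end{proof}

If $M$ is an odd prime or twice an odd prime, the exponents $\sigma_A$ are distinct modulo $\Z$. Lemma \ref{span} then gives $J_A=\chi_A$. To treat the other values of $M$, fix $A$ and $l$, and fix the family and the parity of $M$. The points $(a,\rho,\xi,\bar\xi)$ then lie on a rational curve with parameter $M$.

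For $SU(M)$, the function $C_l$ is regular at all of these points, by the proof of Lemma \ref{regular}. By (\ref{sum}), each coefficient of $q^{-\sigma_A}\chi_A$ is a polynomial in $M$ divided by $\binom MA$. The two rational functions of $M$ agree at infinitely many values, so they agree at all of them.

For $SU(2)$, suppose that $l<M-m$. Then no factor with $ij\leq l$ vanishes, so $C_l$ is regular. By (\ref{su2}), the coefficient of $q^{l/2}$ in $q^{-\sigma_A}\chi_A$ is that of $\varphi(q)^{-3}$. So $C_l$ takes this constant value at infinitely many points of the curve, hence at every point of the curve where it is regular. Therefore
$$
J_A-\chi_A=O\bigl(q^{\sigma_A+(M-m)/2}\bigr).
$$
If $m<M$, every exponent is at most $\sigma_A+(M^2-m^2)/8M$, which is less than $\sigma_A+(M-m)/2$. Since $J_A-\chi_A\in\ker\DD$, it vanishes. If $m=M$, then $\sigma_A$ is the largest exponent, and agreement of the leading terms suffices. \qed

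\section{Two screening charges}

\subsection{Generic values of $\xi$}
The next identity can be viewed as a special case of the relation between four-point blocks on the sphere and one-point blocks on the torus, due to Poghossian \cite{Pog} and Hadasz, Jask\'olski and Suchanek \cite{HJS}. We derive it from Section 4. It does not by itself give the characters, since the minimal models lie on the polar divisors of the $C_l$.

\begin{Proposition}\label{free}
Let $a=\frac32\rho-1$, and let $\Xi$ be $(1-3\rho)/2$ or $3/2-2\rho$. Then, as rational functions of $\rho$ and $\xi$,
$$
\sum_lC_l\,q^{l/2}=\frac1{\varphi(q)}.
$$
\end{Proposition}
\begin{proof}
The two values of $\Xi$ are exchanged by the symmetry in Proposition \ref{poles}, so we take the first. Consider type $D$ with $P=1$ and $Q$ prime. Then $n'=0$, and Proposition \ref{theta} applies with $(\epsilon,g)=(1,0)$ and $M=Q$. It shows that
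$$
\chi_{A,0}=\eta^{-1}\Theta_{2r-Q,Q}(0)=q^{\sigma_{A,0}}\,\frac{1+O(q^r)}{\varphi(q)}
$$
lies in $\ker\DD$. The exponents are distinct modulo $\Z$, so $J_{A,0}=\chi_{A,0}$.

By (\ref{zeros}), $C_l$ is regular at $(\rho,\xi)=(1/Q,(r-1)/Q)$ when $l<2r<Q$, and it takes the claimed value there. For fixed $l$, these points are Zariski dense in the plane.
\end{proof}

Return to an arbitrary minimal model. Put $\bar m=2PQ-m_+$ and
$$
d=[m_+]-[m_-]=rs,\qquad\bar d=[\bar m]-[m_-]=\tfrac12(Q-2r)(P-s).
$$
We have $|m_-|<PQ$. If $s<P$, formula (\ref{vir}) reads
\begin{equation}\label{threeterms}
\eta\chi_{A,B}=q^{[m_-]}\bigl(1-q^{d}-(-1)^Qq^{\bar d}\bigr)+\ldots,
\end{equation}
where the omitted terms are $\pm q^{[m]}$ with $|m|\geq2PQ-|m_-|>PQ$. If $s=P$, the two sums in (\ref{vir}) contribute equally, and $\eta\chi_{A,B}=q^{[m_-]}+O(q^{[m_+]})$ with $m_+>PQ$.

Let $\delta_{A,B}=\min(d,\bar d)$ if $s<P$, and $\delta_{A,B}=d$ if $s=P$. By (\ref{zeros}), $C_l$ is regular at the point of the model for $l<2\delta_{A,B}$. Proposition \ref{free} therefore gives
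\begin{equation}\label{first}
J_{A,B}-\chi_{A,B}=O\bigl(q^{\sigma_{A,B}+\delta_{A,B}}\bigr).
\end{equation}

Let $U$ be the span of the characters. It is a unitarizable representation of $SL_2(\Z)$ of dimension $N$. The operator $\DD$ maps it equivariantly to functions of weight $2N$. Since $\DD J_{A,B}=0$, the order of $\DD\chi_{A,B}$ at the cusp is at least that of $J_{A,B}-\chi_{A,B}$.

\subsection{Large prime parameters}

\begin{Proposition}\label{primes}
Fix an odd prime $P$. Theorem \ref{main} holds for $Q=2\ell$ and for $Q=\ell$, for all sufficiently large primes $\ell$.
\end{Proposition}
\begin{proof}
First, the exponents are distinct modulo $\Z$. Indeed, $m_-^2$ modulo $P$ determines $s$, and $m_-^2$ modulo $\ell$ determines $\pm r$ modulo $\ell$. In type $A$, the values $r$ and $\ell-r$ are separated by $m_-^2$ modulo $8$. So every subrepresentation of $U$ is spanned by characters.

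For the model $(p,p')$, the coefficient of $\chi_{A,B}$ in $\chi_{0,0}(-1/\tau)$ is a nonzero multiple of $\sin(\pi p'r/p)\sin(\pi ps/p')$; see \cite{DMS}. This never vanishes. As $U$ is completely reducible, it is irreducible. Hence $\DD$ is zero or injective on $U$.

Suppose that it is injective. Apply Lemma \ref{valence} to the $N$ functions $\DD\chi_{A,B}$ in weight $2N$. By (\ref{first}) and (\ref{expsum}), we get
\begin{equation}\label{bound}
\sum_{A,B}\delta_{A,B}\leq\frac{N(3N-1)}{12}-\frac{N(N-1)}{12}=\frac{N^2}6 .
\end{equation}
Now let $Q\to\infty$. For fixed $s<P$,
$$
\sum_A\delta_{A,B}\sim\frac{Q^2}4\int_0^1\min\bigl(xs,(1-x)(P-s)\bigr)\,dx=\frac{Q^2s(P-s)}{8P}.
$$
The sum over odd $s<P$ is $Q^2(P^2-1)/96$. In type $A$, the right side of (\ref{bound}) is asymptotic to $Q^2(P-1)^2/96$, which is smaller. In type $D$, the terms with $s=P$ add $Q^2P/8$. The two sides are then asymptotic to $Q^2(P^2+12P-1)/96$ and $Q^2(P+1)^2/96$.

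In both cases (\ref{bound}) fails for large $Q$. So $U=\ker\DD$. Since the exponents are distinct modulo $\Z$, we conclude that $J_{A,B}=\chi_{A,B}$.
\end{proof}

\subsection{The first null vector}
We now use Proposition \ref{primes} to determine one more term of the theta series in every minimal model.

\begin{Proposition}\label{twoterms}
In every minimal model, and whenever $s<P$,
\begin{align}
\eta J_{A,B}&=q^{[m_-]}-q^{[m_+]}+O\bigl(q^{[\bar m]}\bigr),\label{inner}\\
\eta J_{A,B}&=q^{[m_-]}-(-1)^Qq^{[\bar m]}+O\bigl(q^{[m_+]}\bigr).\label{outer}
\end{align}
\end{Proposition}
\begin{proof}
Fix the type, and fix $A$, $B$ and $l$. Then $d=rs$ is fixed. Let $C_l'$ be the rational function of $(a,\rho,\bar\xi)$ obtained from $C_l$ by the substitution $\xi=\rho A-B$. All models of the given type lie on one line in this space, namely
$$
a=\tfrac32\rho-1,\qquad\bar\xi=\Xi(\rho)-\rho A+B .
$$
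By Proposition \ref{poles} and (\ref{zeros}), $C_l'$ is regular at every model with $s<P$ and $l<2\bar d$. Its value there is the corresponding coefficient of $J_{A,B}$.

Choose a prime $P>s$ and let $Q\to\infty$ as in Proposition \ref{primes}. Then $\bar d\to\infty$. The orders of the omitted terms in (\ref{threeterms}), relative to $q^{[m_-]}$, are at least $(PQ-|m_-|)/2\geq Q/2$. So at infinitely many points of the line, $C_l'$ equals the coefficient of $q^{l/2}$ in $(1-q^d)/\varphi(q)$. It must take this value at every point of the line where it is regular. This proves (\ref{inner}).

For (\ref{outer}), fix $\bar A$ and $\bar B$ instead. Within one type, this fixes $Q-2r$, $P-s>0$, $\bar d$ and $(-1)^Q$. After the substitution $\bar\xi=\rho\bar A-\bar B$, the function $C_l$ is regular at every model with $l<2d$. Choose a prime $P$ larger than the fixed value of $P-s$, and let $Q\to\infty$ as before. Now $d\to\infty$. The same argument shows that the restriction of $C_l$ to the line of models is the coefficient of $q^{l/2}$ in $\bigl(1-(-1)^Qq^{\bar d}\bigr)/\varphi(q)$.
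\end{proof}

\subsection{Proof of Theorem \ref{main} for minimal models}\label{minproof}
We claim that, for all $A$ and $B$,
\begin{equation}\label{second}
J_{A,B}-\chi_{A,B}=O\bigl(q^{PQ/8-1/24}\bigr).
\end{equation}
If $s=P$, this follows from (\ref{first}), because $m_+>PQ$. If $s<P$, then one of $m_+$ and $\bar m$ is at least $PQ$, since their sum is $2PQ$. If it is $\bar m$, compare (\ref{inner}) with (\ref{threeterms}). If it is $m_+$, compare (\ref{outer}) with (\ref{threeterms}). As $[PQ]=PQ/8$, the claim follows.

Suppose that $\DD(U)$ has dimension $e>0$, and choose a basis of it among the $\DD\chi_{A,B}$. Lemma \ref{valence} and (\ref{second}) give
$$
\frac{PQ}8-\frac1{24}\leq\frac{2N+e-1}{12}\leq\frac N4-\frac1{12}.
$$
This is impossible, because $N\leq(Q-1)(P+1)/4<PQ/2$. So $\DD$ annihilates all the characters.

Thus $J_{A,B}-\chi_{A,B}$ lies in $\ker\DD$. Every exponent of $\DD$ has the form $[m_-]-1/24$ with $|m_-|<PQ$, and so is smaller than $PQ/8-1/24$. By (\ref{second}), the difference is zero. \qed

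\end{document}
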